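\documentclass[fleqn]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\dfa}{\mathcal{D}}
\newcommand{\SigmaI}{\Sigma_I}
\newcommand{\SigmaO}{\Sigma_O}
\newcommand{\opp}{\bar p}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\phi}{\varphi}

\title{Solving Delay Games with WMSO$+$U\\ Winning Conditions via $\omega$-regular Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
\noindent Zimmermann proved that one can decide whether the delaying player wins a delay game with a WMSO$+$U winning condition using constant lookahead. His proof abstracts blocks of letters by an equivalence relation and then invokes the satisfiability algorithm for WMSO$+$UP on infinite trees.

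We give a short proof that needs neither. Both players annotate their moves with claims that counters are bounded, and the oldest lie loses. The result is a single $\omega$-regular condition that has the same winner as the original one for every constant lookahead. The proof rests only on the B\"uchi-Landweber theorem and standard facts about $\omega$-automata.
\end{abstract}

\section{Introduction}
\label{sec_intro}

A system that keeps reacting to its environment can be seen as a player in a game of infinite duration, and a correct implementation as a winning strategy. For $\omega$-regular specifications, B\"uchi and Landweber~\cite{BL69} showed that the winner is computable and needs only finite memory. We show that their theorem also suffices to handle two extensions at once: lookahead, and specifications that speak about boundedness.

\paragraph{Delay Games.}
In a delay game, the input player stays some letters ahead of the output player, who can therefore base her moves on a part of the future. Hosch and Landweber~\cite{HL72} showed how to decide whether some constant lookahead lets her win an $\omega$-regular game. Holtmann, Kaiser, and Thomas~\cite{HKT12} proved that growing lookahead brings no further advantage in these games. Klein and Zimmermann~\cite{KZ16} then found that exponential lookahead suffices and that the problem is \textsc{Exptime}-complete.

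\paragraph{WMSO$+$U.}
Weak monadic second order logic with the unbounding quantifier can say that a formula holds for arbitrarily large finite sets. On infinite words it is effectively equivalent to Boja\'nczyk's max-automata~\cite{Boj11}, which accept or reject according to which of their counters stay bounded.

Zimmermann~\cite{Zim16} extended the Hosch-Landweber theorem to these automata. He defines an equivalence relation that summarizes the effect of a word on the counters, and shows that equivalent blocks of bounded length are interchangeable. He then builds a delay-free game over the equivalence classes and translates strategies in both directions. Winter and Zimmermann~\cite{WZ20} later cast reductions of this kind in a general framework. The delay-free game still has a WMSO$+$U winning condition. It is solved using the decidability of WMSO$+$UP on infinite trees~\cite{Boj14}, a deep theorem proved with profinite trees. We know of no earlier proof that avoids this step.

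\paragraph{Our Contribution.}
We reprove Zimmermann's decidability theorem by removing the counters instead of the delay. Each player claims counters to be bounded, and may renew a claim whenever the bound in mind has been exceeded. We define an $\omega$-regular notion of a \emph{lie}, and let the player with the oldest lie lose. A player who follows the true counter values never lies. Against such an opponent, a finite-state winning strategy cannot uphold a false claim, since one pumping step would turn that claim into the oldest lie. So the winner of the new game wins the old one.

This argument replaces the equivalence relation, the game over its classes, and the theorem on WMSO$+$UP. What remains is the $\omega$-regular case, whose short known proof we include. We also recover a doubly-exponential bound on the lookahead, and obtain a doubly-exponential bound on the running time.

Several ingredients come from earlier work. The closest is Boja\'nczyk's solution of the limitedness problem~\cite{Boj15}, which builds on work of Colcombet and L\"oding~\cite{CL08}. There, one player's boundedness objective is relaxed to an $\omega$-regular condition on infinite runs, and a bound is recovered by pumping a finite-state strategy. The alternating-color technique for Prompt-LTL~\cite{KPV09}, adapted to delay games in~\cite{KZ16b}, works similarly. Colcombet and G\"oller~\cite{CG16} study games in which both players commit to bounds and lose by exceeding them; our claims and their ranking by age are in that spirit. Traces are a variant of a notion from~\cite{Boj11}, and flagging new record values appears in the determinacy proof of~\cite{Zim16}. What we add is a system of renewable claims that handles every boolean combination of boundedness conditions and does not depend on the lookahead.

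\section{Definitions}
\label{sec_defs}

Positions of words are numbered from $0$. We use the standard facts that $\omega$-regular languages are effectively closed under boolean operations and are effectively recognized by deterministic parity automata~\cite{GTW02}. A \emph{regular safety property} is the set of all infinite words that have no prefix in some given regular language.

\paragraph{Automata.}
A max-automaton $\aut$ is a deterministic and complete finite automaton together with a finite set~$C$ of counters and a boolean formula~$\phi$ over~$C$. Each transition is labeled by a finite sequence of operations of the forms
\[ c := c+1, \qquad c := 0, \qquad c := \max(c_0,c_1). \]
On an infinite word~$w$, let $\nu_t \colon C \to \nats$ give the counter values after $t$ transitions, where $\nu_0$ is zero everywhere. Let $B(w)$ be the set of counters~$c$ with $\sup_t \nu_t(c) < \infty$. Then $w \in L(\aut)$ if and only if $B(w) \models \phi$, where a set of counters stands for the assignment that makes exactly its elements true.

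\paragraph{Games with Delay.}
Let $L \subseteq (\SigmaI \times \SigmaO)^\omega$ and $d \ge 1$. In the game~$\Gamma_d(L)$, Player~$I$ builds $\alpha \in \SigmaI^\omega$ and Player~$O$ builds $\beta \in \SigmaO^\omega$. In round~$i = 0,1,2,\ldots$, he extends $\alpha$ up to position~$i+d-1$, and then she picks $\beta(i)$. She wins if the \emph{outcome} $\binom{\alpha(0)}{\beta(0)}\binom{\alpha(1)}{\beta(1)}\cdots$ is in $L$, and otherwise he wins. A player wins the game if he or she has a strategy that wins every play. In the terminology of~\cite{Zim16}, this is the game $\Gamma_f(L)$ for the constant delay function~$f$ with $f(0)=d$. The opponent of Player~$p$ is denoted by $\opp$.

We need two known facts about $\omega$-regular conditions.

\begin{proposition}[\cite{BL69}]
\label{prop_bl}
If $L$ is $\omega$-regular, then one of the players has a finite-state winning strategy in $\Gamma_d(L)$, and one can compute which. The outcomes consistent with such a strategy form a regular safety property.
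\end{proposition}

The first sentence is the B\"uchi-Landweber theorem, since the automaton for $L$ can buffer the $d$ pending letters. For the second, an automaton with such a buffer runs the strategy along the outcome and looks for a deviation.

\begin{proposition}[\cite{KZ16}]
\label{prop_kz}
Let $L$ be recognized by a deterministic parity automaton with $m$ states and $h$ colors, and let $D = 2^{m^2h}$. If Player~$O$ wins $\Gamma_d(L)$ for some~$d$, then she wins $\Gamma_{2D}(L)$.
\end{proposition}

\begin{proof}
The type of $u \in \SigmaI^+$ is the set of triples $(q,j,q')$ such that, for some $v \in \SigmaO^{|u|}$, the run on $\binom{u}{v}$ from $q$ has maximal color~$j$ and ends in $q'$. There are fewer than $D$ types, and the type of $ua$ is determined by the type of $u$ and the letter~$a$. So a word~$u$ of length~$D$ has two non-empty prefixes of the same type. Repeating the factor between them gives a word~$\hat u$ with $|\hat u| \ge d$ and the type of $u$.

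Player~$O$ cuts the input into blocks $u_0, u_1, \ldots$ of length~$D$ and feeds $\hat u_0 \hat u_1 \cdots$ to her winning strategy for $\Gamma_d(L)$. When she has to start answering $u_i$, she already knows $u_{i+1}$, and hence the strategy's complete answer~$\hat v_i$ to $\hat u_i$. She plays a word~$v_i$ such that $\binom{u_i}{v_i}$ yields the same triple from the current state as $\binom{\hat u_i}{\hat v_i}$. The real run and the simulated run then have the same maximal color in each block, so the real run is accepting.
\qed
\end{proof}

\section{An $\omega$-regular Condition for Max-Automata}
\label{sec_claims}

Fix a max-automaton~$\aut$ over $\SigmaI \times \SigmaO$ whose labels have length at most~$K$. We first describe how large counter values arise, and then let the players make claims about them.

If a label is applied to a valuation~$\nu$, the new value of a counter~$e$ is the maximum of some constants~$j$ and some terms $\nu(e')+j$, all with $0 \le j \le K$. This follows by induction on the label: an increment adds one to all entries, a reset leaves only the constant~$0$, and a maximum merges two lists of entries. We fix such an expression for every label and every counter.

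A word~$w$ now defines a graph with nodes $(t,e) \in \nats \times C$. For each term $\nu(e')+j$ in the expression for $e$ and the transition at position~$t$, there is an \emph{edge at position~$t$} from $(t,e')$ to $(t+1,e)$. It is \emph{rising} if $j>0$. A \emph{trace} is a finite or infinite path in this graph. It \emph{starts at $t$} if its first node has the form $(t,e)$, and it \emph{ends in $c$} if its last node has the form $(t,c)$. The \emph{value} of $(t,e)$ is $\nu_t(e)$. Along a trace, values never decrease, and they increase on every rising edge.

\begin{lemma}
\label{lem_traces}
If $c \notin B(w)$, then for all $t_0, m \in \nats$ there is a trace with more than $m$ rising edges that starts at or after $t_0$ and ends in $c$.
\end{lemma}

\begin{proof}
Let $b \ge K$ bound the values of all nodes $(t_0,e)$, and pick $t>t_0$ with $\nu_t(c) > b+mK$. At a node of value above $b$, the maximum is attained by a term rather than by a constant. Follow the corresponding edges backwards from $(t,c)$ until the value is at most $b$, which happens at $t_0$ or later. On this trace, the value changes only on rising edges, and by at most $K$ on each.
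\qed
\end{proof}

A \emph{claim} is a pair $(p,c) \in \set{I,O} \times C$, to be read as ``Player~$p$ says that $c$ is bounded''. For each of his or her claims, Player~$p$ annotates every letter with an element of $\set{0,1} \times (2^C \cup \set{\bot})$. The automaton~$\aut$ ignores these annotations. They have the following meaning.
\begin{itemize}
\item The claim is \emph{renewed} at the positions where the first entry is $1$. Its \emph{date} is the least $t$ such that it is not renewed at any position $\ge t$, and is $\infty$ if there is no such $t$.
\item The \emph{checkpoints} of the claim are the positions where the second entry is a set of counters. The claim \emph{reports} a trace if the trace has edges at two consecutive checkpoints $s<s'$ and visits a node $(s,e)$ such that $e$ is in the set at $s'$.
\end{itemize}
Intuitively, a report says that the trace has become too large ever to end in~$c$. Reports look back to the previous checkpoint because Player~$I$, being ahead, learns the counter values late. Note that whether a trace is reported depends only on the positions of its edges and the annotations there.

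A claim $(p,c)$ with finite date is a \emph{lie} if some trace that starts at or after this date
\begin{description}
\item[(L1)] is reported by the claim and ends in $c$, or
\item[(L2)] is not reported by the claim and has infinitely many rising edges.
\end{description}
Let $S_p$ be the set of counters~$c$ such that $(p,c)$ has a finite date. We define $L'$ to be the set of annotated words in which
\begin{itemize}
\item some lie of Player~$I$ has a smaller date than every lie of Player~$O$, or
\item there is no lie, $S_I \subseteq S_O$, and $S_O \models \phi$.
\end{itemize}
In particular, a player loses if one of his or her lies has a smaller date than every lie of the opponent.

\begin{lemma}
\label{lem_regular}
$L'$ is effectively $\omega$-regular.
\end{lemma}

\begin{proof}
Membership in $L'$ is a boolean combination of statements of three kinds: a claim has a finite date, one claim has a smaller date than another, and a claim is a lie. The first two kinds are checked by B\"uchi automata of constant size. For the third, a B\"uchi automaton follows the run of $\aut$, guesses a trace, and verifies that the claim is not renewed from the start of this trace on. To check (L1) or (L2), it stores the current counter of the trace, its counter at the latest checkpoint, and whether it has been reported.
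\qed
\end{proof}

Next, we describe how to annotate truthfully with lookahead~$d$. For a claim $(p,c)$, let $r_s = \max_{t \le s} \nu_t(c)$ be the record of $c$ at time~$s$. The \emph{honest} annotation is the following.
\begin{itemize}
\item The renewals are at the positions $s+d$ with $s>0$ and $r_s > r_{s-1}$.
\item The checkpoints are the positions $s+d$ with $s \in \set{0,d,2d,\ldots}$, and the set at $s+d$ is $\set{e \in C \mid \nu_s(e) > r_s}$.
\end{itemize}
The honest annotation at position $s+d$ depends only on the first $s$ letters of the outcome, and at positions below $d$ it is constant. So in $\Gamma_d$ it is known by the time either player picks the letter that has to carry it.

\begin{lemma}
\label{lem_honest}
An honestly annotated claim $(p,c)$ has a finite date if and only if $c \in B(w)$. In this case, let $t$ be the date and let $M = 2d + \max_s \nu_s(c)$. Then
\begin{enumerate}
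\item[(a)] no reported trace that starts at or after $t$ ends in $c$, and
\item[(b)] no unreported trace has more than $M$ rising edges.
\end{enumerate}
In particular, an honestly annotated claim is never a lie.
\end{lemma}

\begin{proof}
Renewals correspond to new records of $c$, which gives the first statement. Let $c \in B(w)$ and $N = \max_s \nu_s(c)$. We have $r_s = N$ for all $s \ge t$. So a reported trace that starts at or after $t$ visits a node of value above $N$, and cannot end in~$c$. This proves (a).

After $N+1$ rising edges, a trace visits only nodes of value above $N$, and hence above every $r_s$. Any $2d$ further edges cover two consecutive checkpoints, so they cause a report. This proves (b).
\qed
\end{proof}

\section{Reducing Max-regular Games to $\omega$-regular Games}
\label{sec_main}

We now prove the main theorem of~\cite{Zim16}.

\begin{theorem}
\label{thm_main}
Given a max-automaton~$\aut$, one can decide whether there is a $d \ge 1$ such that Player~$O$ wins $\Gamma_d(L(\aut))$.
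\end{theorem}

The language~$L'$ does not depend on $d$. It therefore suffices to compare the two games for each fixed lookahead.

\begin{lemma}
\label{lem_main}
For every $d \ge 1$, the games $\Gamma_d(L(\aut))$ and $\Gamma_d(L')$ have the same winner.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_regular} and Proposition~\ref{prop_bl}, some Player~$p$ has a finite-state winning strategy~$\sigma$ in $\Gamma_d(L')$. In $\Gamma_d(L(\aut))$, let Player~$p$ add honest annotations to the opponent's letters, answer according to $\sigma$, and erase the annotations from the answers. We show that this strategy is winning.

Let $w$ be a resulting annotated outcome and let $B = B(w)$. By Lemma~\ref{lem_honest}, we have $S_{\opp} = B$ and Player~$\opp$ has no lie in $w$. As $\sigma$ is winning, Player~$p$ has no lie in $w$ either.

It is enough to prove $S_p \subseteq B$. Indeed, if $p=O$, then $w \in L'$ gives $B = S_I \subseteq S_O \subseteq B$ and $S_O \models \phi$, so $B \models \phi$. If $p=I$, then $S_I \subseteq B = S_O$, so $w \notin L'$ gives $B \not\models \phi$.

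Suppose that $c \in S_p \setminus B$, and let $t_0$ be the date of $(p,c)$. Choose $T$ so large that the first $T$ letters of $w$ contain all renewals of the claims $(\opp,e)$ with $e \in B$, and a renewal at or after $t_0$ of each claim $(\opp,e)$ with $e \notin B$. Consider the following conditions on an annotated word~$w'$ and a sequence~$\tau$ of edges at consecutive positions. We write $\tau$ on an extra track of $w'$, giving for each edge its two counters and whether it is rising.
\begin{enumerate}
\item[(i)] $w'$ is consistent with $\sigma$ and has the same first $T$ letters as $w$.
\item[(ii)] In $w'$, the claim $(p,c)$ is not renewed at or after $t_0$.
\item[(iii)] In $w'$, each claim $(\opp,e)$ with $e \in B$ satisfies (a) and (b) of Lemma~\ref{lem_honest}, for the numbers $t$ and $M$ that it has in $w$.
\item[(iv)] $\tau$ is a trace of $w'$ that starts at or after $t_0$ and is not reported by $(p,c)$.
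\end{enumerate}
All numbers in these conditions are fixed. Hence a violation always shows on a finite prefix, and a finite automaton can detect it: for (i) by Proposition~\ref{prop_bl}, and for (iii) by guessing the offending finite trace. Let $\dfa$ be a deterministic finite automaton that accepts the finite words showing a violation.

The word~$w$ satisfies (i)--(iii). By Lemma~\ref{lem_traces}, it has a trace that starts at or after $t_0$, ends in $c$, and has more rising edges than $\dfa$ has states. This trace is not reported by $(p,c)$, since otherwise $(p,c)$ would be a lie by (L1). Write the trace on $w$ and cut the word after the last edge. Then $\dfa$ accepts no prefix of the resulting word, and it reads two of the rising edges from the same state. So the word has a prefix~$xy$ such that $y$ begins with a rising edge and $\dfa$ is in the same state after $x$ and after $xy$. Thus $\dfa$ accepts no prefix of $xy^\omega$. This word therefore encodes a pair $(w',\tau)$ that satisfies (i)--(iv), where $\tau$ has infinitely many rising edges.

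In $w'$, the claim $(p,c)$ has date at most $t_0$ by (ii), and it is a lie by (iv) and (L2). Now consider a claim $(\opp,e)$ of the opponent in $w'$.
\begin{itemize}
\item If $e \notin B$, then its date is larger than $t_0$, by (i) and the choice of $T$.
\item If $e \in B$, then its date is at least its date in $w$, for the same reason. So by (iii) it is not a lie.
\end{itemize}
Hence Player~$p$ has a lie with a smaller date than every lie of the opponent, and loses $w'$. But $w'$ is consistent with the winning strategy~$\sigma$, a contradiction.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm_main}]
Compute a deterministic parity automaton for $L'$ and the number~$D$ of Proposition~\ref{prop_kz}. By Lemma~\ref{lem_main} and Proposition~\ref{prop_kz}, Player~$O$ wins $\Gamma_d(L(\aut))$ for some $d$ if and only if she wins $\Gamma_{2D}(L')$. This is decidable by Proposition~\ref{prop_bl}.
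\qed
\end{proof}

Counting states turns the proof into bounds on lookahead and running time.

\begin{corollary}
\label{cor_bounds}
Let $\aut$ have $n$ states and $k$ counters. If Player~$O$ wins $\Gamma_d(L(\aut))$ for some $d$, then she does so for some $d \le 2^{n^2 \cdot 2^{\poly(k)}}$. The problem in Theorem~\ref{thm_main} is in \textsc{2Exptime}.
\end{corollary}

\begin{proof}
Let the B\"uchi automata from Lemma~\ref{lem_regular} read the transitions of $\aut$ along with the annotations. Then there are $O(k^2)$ of them, with $O(k^2)$ states each. Each is equivalent to a deterministic parity automaton with $2^{\poly(k)}$ states and $\poly(k)$ colors~\cite{Pit07}. In their product, membership in $L'$ depends only on which of the $\poly(k)$ colors of the components occur infinitely often. Adding a latest appearance record for these colors~\cite{GTW02} and the state of $\aut$ gives a deterministic parity automaton for $L'$ with $n \cdot 2^{\poly(k)}$ states and $\poly(k)$ colors. The bound on $d$ now follows from Proposition~\ref{prop_kz} and Lemma~\ref{lem_main}.

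This automaton can be built in exponential time. For a given deterministic parity automaton, the existence of a winning constant lookahead is decidable in exponential time~\cite{KZ16}.
\qed
\end{proof}

The bound in~\cite{Zim16} is $2^{2^{O(n(\log n + k^2))}}$. Ours is also doubly exponential, but neither implies the other: ours is only singly exponential in $n$, while its polynomial in $k$ has a higher degree.

\section{Conclusion}
\label{sec_conc}

We have shown that, under constant lookahead, the winning condition given by a max-automaton can be traded for an $\omega$-regular one without changing the winner. Zimmermann's theorem thereby follows from its $\omega$-regular special case. For $d=1$, Lemma~\ref{lem_main} also gives a direct algorithm for delay-free games with max-regular winning conditions, which was asked for in~\cite{Zim16}.

The restriction to constant lookahead in Lemma~\ref{lem_main} is necessary. Zimmermann~\cite{Zim16} gives a max-regular game that Player~$O$ wins with growing lookahead but not with constant lookahead, and no $\omega$-regular game behaves like this~\cite{HKT12}. Our argument thus says nothing about deciding the winner under growing lookahead, nor about whether the bounds in Corollary~\ref{cor_bounds} are tight.

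\begin{thebibliography}{99}

\bibitem{Boj11}
Boja\'nczyk, M.: Weak MSO with the unbounding quantifier. Theory Comput. Syst. 48(3), 554--576 (2011)

\bibitem{Boj14}
Boja\'nczyk, M.: Weak MSO$+$U with path quantifiers over infinite trees. In: ICALP 2014. arXiv:1404.7278

\bibitem{Boj15}
Boja\'nczyk, M.: Star height via games. In: LICS 2015. arXiv:1708.03603

\bibitem{BL69}
B\"uchi, J.R., Landweber, L.H.: Solving sequential conditions by finite-state strategies. Trans. Amer. Math. Soc. 138, 295--311 (1969)

\bibitem{CG16}
Colcombet, T., G\"oller, S.: Games with bound guess actions. In: LICS 2016

\bibitem{CL08}
Colcombet, T., L\"oding, C.: The nesting-depth of disjunctive $\mu$-calculus for tree languages and the limitedness problem. In: CSL 2008, pp. 416--430

\bibitem{GTW02}
Gr\"adel, E., Thomas, W., Wilke, T. (eds.): Automata, Logics, and Infinite Games. LNCS, vol. 2500. Springer (2002)

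\bibitem{HKT12}
Holtmann, M., Kaiser, {\L}., Thomas, W.: Degrees of lookahead in regular infinite games. Log. Methods Comput. Sci. 8(3) (2012)

\bibitem{HL72}
Hosch, F.A., Landweber, L.H.: Finite delay solutions for sequential conditions. In: ICALP 1972, pp. 45--60

\bibitem{KZ16}
Klein, F., Zimmermann, M.: How much lookahead is needed to win infinite games? Log. Methods Comput. Sci. 12(3:4) (2016). arXiv:1412.3701

\bibitem{KZ16b}
Klein, F., Zimmermann, M.: Prompt delay. In: FSTTCS 2016. arXiv:1602.05045

\bibitem{KPV09}
Kupferman, O., Piterman, N., Vardi, M.Y.: From liveness to promptness. Formal Methods Syst. Des. 34(2), 83--103 (2009)

\bibitem{Pit07}
Piterman, N.: From nondeterministic B\"uchi and Streett automata to deterministic parity automata. Log. Methods Comput. Sci. 3(3) (2007)

\bibitem{WZ20}
Winter, S., Zimmermann, M.: Finite-state strategies in delay games. Inf. Comput. 272 (2020). arXiv:1704.08887

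\bibitem{Zim16}
Zimmermann, M.: Delay games with WMSO$+$U winning conditions. arXiv:1412.3978. Journal version in RAIRO Theor. Inform. Appl. 50(2), 145--165 (2016)

\end{thebibliography}

\end{document}
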